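# Weak universality of the planar parabolic Anderson model by squaring the semigroup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Perkowski proved that a nonlinear population model in a weak random potential on a planar Bravais lattice converges to the linear continuum parabolic Anderson model. We give a short proof. We estimate two terms of the Dyson series explicitly and control all the others by the identity $U_{2t}=U_t^2$. The proof covers their random walks, nonlinearities, initial data and topology. For finite-range walks it lowers the moment assumption from $q>14$ to $q>6$. In general it needs $q>2+4/\sigma$, which is the optimal threshold for their class of initial data.

## 1. Introduction

### 1.1. The model

Let $\mathcal G\subset\mathbb R^2$ be a Bravais lattice with cell area $|\mathcal G|$. For $\varepsilon=2^{-n}$ let $\mathcal G^\varepsilon=\varepsilon\mathcal G$, and let $\widehat{\mathcal G}^\varepsilon$ be the centred cell of its dual lattice. On $\mathcal G^\varepsilon$, $\int f$ means $\varepsilon^2|\mathcal G|\sum f$. To compare lattice functions and kernels with continuum ones, we extend them to be constant on cells.

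Fix $\sigma\in(0,1)$, $p\in[1,\infty]$ and $0<T\le\ell$. Put
$$\langle x\rangle=1+|x|,\qquad \|f\|_{p,a}=\|e^{a\langle x\rangle^\sigma}f\|_{L^p}.$$

**(A1) The walk.** The measure $\mu\ge0$ on $\mathcal G\setminus\{0\}$ is symmetric, its support generates $\mathcal G$, and $\sum\mu(y)e^{\lambda|y|^\sigma}<\infty$ for all $\lambda$. Set
$$L^\varepsilon f=\varepsilon^{-2}\sum_y\mu(y)\big(f(\cdot+\varepsilon y)-f\big),\qquad L^0=\tfrac12\sum_y\mu(y)(y\cdot\nabla)^2.$$
For $\varepsilon\ge0$ write $P^\varepsilon_t=e^{tL^\varepsilon}$, and let $m^\varepsilon$ be the Fourier symbol of $-L^\varepsilon$.

**(A2) The nonlinearity.** $F\in C^2(\mathbb R)$, $F(0)=0$, and $F''$ is bounded. Put $b=F'(0)$.

**(A3) The noise.** The variables $\xi^\varepsilon(x)$, $x\in\mathcal G^\varepsilon$, are independent and centred, with variance $\varepsilon^{-2}/|\mathcal G|$. They satisfy $\mathbb E|\xi^\varepsilon(x)|^q\le C\varepsilon^{-q}$ for some $q>2+4/\sigma$.

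**(A4) The data.** For every $\nu>0$ and $0\le h\le T$,
$$\|P^\varepsilon_hu_0^\varepsilon\|_{p,\ell}\le C_\nu(h+\varepsilon^2)^{-\nu}.$$
There is a tempered distribution $u_0$ such that $P_h^\varepsilon u^\varepsilon_0\to P^0_hu_0$ pointwise for each $h\in(0,T]$.

The main example is $u_0^\varepsilon=\varepsilon^{-2}|\mathcal G|^{-1}\mathbf 1_{\{0\}}$, with $p=1$ and $u_0$ the Dirac mass. Section 6.1 checks (A4) for all the data allowed in [MP].

Fix a smooth even $\chi$ that vanishes near $0$ and equals $1$ outside $\frac12\widehat{\mathcal G}^1$. Set $c^\varepsilon=\int_{\widehat{\mathcal G}^\varepsilon}\chi/m^\varepsilon=O(\log(2/\varepsilon))$. We study
$$\partial_tu^\varepsilon=L^\varepsilon u^\varepsilon+\varepsilon^{-2}F(\varepsilon^2u^\varepsilon)(\xi^\varepsilon-bc^\varepsilon),\qquad u^\varepsilon(0)=u_0^\varepsilon.\tag{1}$$
This is the population model $\partial_tv=L^1v+F(v)\eta^\varepsilon$, with $\eta^\varepsilon=\varepsilon^2(\xi^\varepsilon(\varepsilon\,\cdot)-bc^\varepsilon)$, written for $u^\varepsilon(t,x)=\varepsilon^{-2}v(t/\varepsilon^2,x/\varepsilon)$.

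The limit is the parabolic Anderson model (PAM) driven by a white noise $\xi$:
$$\partial_tu=L^0u+bu\xi-b^2u\cdot\infty,\qquad u(0)=u_0.\tag{2}$$
It has its usual meaning. Take an even probability density $\varrho\in C_c^\infty$. Replace $\xi$ by $\xi*\varepsilon^{-2}\varrho(\cdot/\varepsilon)$, and $\infty$ by $\int|\hat\varrho(\varepsilon k)|^2\chi/m^0\,dk$. We call this the *mollified model*. Then $u$ is the limit in probability of its mild solutions. We prove that this limit exists. Section 6.5 matches it with the paracontrolled formulation.

### 1.2. The norms of Martin and Perkowski

These definitions are needed only for part (c) of the theorem.

Let $(\varphi_j)_{j\ge-1}$ be a standard dyadic partition of unity, and let $\Delta_j=\varphi_j(D)$. On the lattice, stop at the first $J$ for which $\operatorname{supp}\varphi_J$ meets $\partial\widehat{\mathcal G}^\varepsilon$, and put $\Delta_J=1-\sum_{j<J}\Delta_j$. Thus $2^J\asymp1/\varepsilon$. Write $S_j=\sum_{i<j}\Delta_i$.

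The extension operator of [MP] is $\mathcal Ef(x)=\int_{\mathcal G^\varepsilon}\varepsilon^{-2}\check\psi((x-y)/\varepsilon)f(y)\,dy$. Here $\psi\in C_c^\infty$ is even, equals $1$ near $0$, and vanishes near the other points of the dual lattice. As in [MP], $\check\varphi_j$, $\check\psi$ and their derivatives decay faster than every $e^{-\lambda|x|^\sigma}$.

Let $X=(\chi/m^\varepsilon)(D)\xi^\varepsilon$, and fix $\phi\in C_c^\infty(0,\infty)$ of integral one. The paracontrolled remainder is
$$u^{\varepsilon,\sharp}=u^\varepsilon-b\sum_jg_j\,\Delta_jX,\qquad g_j(t)=\int_0^t4^j\phi(4^j(t-r))\,S_{j-1}u^\varepsilon(r)\,dr.$$
Define $u^\sharp$ in the same way on the plane. Finally, set
$$\|f\|_{\mathscr L_\sigma^{\gamma,\alpha}}=\sup_{t,j}t^\gamma2^{j\alpha}\|\Delta_jf(t)\|_{p,\ell-t}+\sup_{s<t}\frac{\|t^\gamma f(t)-s^\gamma f(s)\|_{p,\ell-t}}{(t-s)^{\alpha/2}}.$$
The subscript $\sigma$ records the exponent in the weight.

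### 1.3. The result

**Theorem.** *Assume (A1)–(A4).*

**(a)** *There are random times $T^\varepsilon\in(0,T]$, with $\mathbb P(T^\varepsilon=T)\to1$, such that (1) has a unique bounded solution on $[0,T^\varepsilon]$.*

**(b)** *The solution $u$ of (2) exists. The noises can be coupled so that $u^\varepsilon(t)\to u(t)$ in $L^1(\mathbb R^2)$, in probability, for every $t\in(0,T]$.*

**(c)** *Let $0<\alpha'<\alpha<1-2/q$ and $0<\sigma'<\sigma$. Under this coupling,*
$$(\mathcal Eu^\varepsilon,\mathcal Eu^{\varepsilon,\sharp})\to(u,u^\sharp)\quad\text{in probability in }\ \mathscr L_{\sigma'}^{\alpha/2,\alpha'}\times\mathscr L_{\sigma'}^{\alpha,\alpha+\alpha'}.$$
*Moreover, the norms of $(u^\varepsilon,u^{\varepsilon,\sharp})$ in $\mathscr L_\sigma^{\alpha/2+\nu,\alpha}\times\mathscr L_\sigma^{\alpha+\nu,2\alpha}$ on $[0,T^\varepsilon]$ are tight for every small $\nu>0$. One may take $\nu=0$ if $\sup_\varepsilon\|u_0^\varepsilon\|_{p,\ell}<\infty$.*

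The convergence statements ignore the event $\{T^\varepsilon<T\}$. The topology in (c) is that of the space $\mathscr D^{\alpha,\alpha'}_{p,T}$ in [MP, Theorem 5.13].

Two points in the comparison with [MP] need comment.

* They require some $\kappa>2/q$ for which the interval $(\frac23-\frac{2\kappa}{3\sigma},\,1-\frac2q-\frac{2\kappa}\sigma)$ is nonempty, and they take $\alpha$ in that interval. This means $q>6+8/\sigma$, which becomes their $q>14$ as $\sigma\uparrow1$. Our ranges of $q$ and $\alpha$ are larger.
* They state the uniform bound with $\nu=0$ for all their data. Taking $s=0$ and $t\downarrow0$ shows that this norm dominates $\|u_0^\varepsilon\|_{p,\ell}$. Our condition for $\nu=0$ is therefore necessary. It holds for the Dirac mass, and the convergence does not need it.

### 1.4. Previous work and what is new

The continuum model was constructed on the torus by Hairer [H] and by Gubinelli, Imkeller and Perkowski [GIP]. Hairer and Labbé [HL] gave a simple construction on $\mathbb R^2$ by an exponential transform. It treats the linear equation with mollified Gaussian noise and data of Hölder regularity above $-1$. Chouk, Gairing and Perkowski [CGP] proved convergence of the linear lattice model on a torus for $q>6$, using paracontrolled calculus and a random operator estimate.

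To my knowledge, [MP] contains the only previous proof for the nonlinear model on the infinite lattice. It develops weighted lattice versions of ultradistributions, Besov spaces, Schauder estimates, paraproducts, the commutator lemma and Wick calculus. It then solves a paracontrolled fixed point problem.

Our proof of (a) and (b), in Sections 2–5, takes place in weighted $L^p$ spaces. It never multiplies distributions and uses no change of unknown. Write the linear semigroup as $U_t=P_t+A_t+B_t+R_t$, where $A_t$ and $B_t$ are the first two renormalised Dyson terms. These have sizes $t^{\zeta/2}$ and $t^\zeta$ for some $\zeta>2/3$. Squaring gives, up to weights,
$$\|R_{2t}\|\le(2+o(1))\|R_t\|+\|R_t\|^2+Ct^{3\zeta/2}.$$
Since $2^{3\zeta/2}>2$, this yields $\|R_t\|\lesssim t^{3\zeta/2}$ uniformly in $\varepsilon$. Stability and convergence follow, and the nonlinearity is a vanishing perturbation. Littlewood–Paley blocks appear only in Section 6, because the norms in (c) are defined with them.

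The squaring argument is a form of the almost-multiplicativity argument of rough path theory [L, FPM]. Gubinelli and Tindel [GT] used operator-valued iterated integrals of a semigroup for time-dependent noise. Trading exponential weight for polynomial growth comes from [HL]. Section 5.1 is the classical stability and consistency argument of Lax and Richtmyer.

What is new is the use of these ideas for this problem, and the optimal moment threshold. Apart from textbook results, the proof quotes only Whittle's moment inequality.

## 2. Weights and the heat kernel

Since $q>2+4/\sigma>6$, we can fix $\kappa>2/q$, $\theta=\kappa/\sigma$ and $\zeta$ with
$$\max(2/3,\,2\theta,\,\alpha)<\zeta<1-2/q.\tag{3}$$
We treat the lattice and mollified models together, and usually drop the index $\varepsilon$. Put $\bar t=t+\varepsilon^2$ on the lattice and $\bar t=t$ on the plane. Times lie in $(0,T]$. Constants in $\lesssim$ never depend on $\varepsilon$. Constants written $C_\varepsilon$ may depend on $\varepsilon$ and on the noise.

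For an operator $M$ and $0\le\tau\le2\ell$, let $\|M\|_{p\to r,\tau}$ be the best constant in
$$\|Mf\|_{r,a-\tau}\le C\|f\|_{p,a}\qquad\text{for all }a\text{ with }-\ell\le a-\tau\le a\le\ell.$$
Put $\|M\|_\tau=\sup_p\|M\|_{p\to p,\tau}$. Thus $\tau$ is the amount of weight that $M$ may use up. These norms decrease in $\tau$, and $\|MM'\|_{\tau+\tau'}\le\|M\|_\tau\|M'\|_{\tau'}$. If $M$ has a symmetric kernel, Schur's test gives $\|M\|_\tau=\|M\|_{\infty\to\infty,\tau}$. We will use
$$\langle x\rangle^\kappa e^{-\tau\langle x\rangle^\sigma}\lesssim\tau^{-\theta},\qquad e^{a\langle x\rangle^\sigma-a\langle y\rangle^\sigma}\le e^{\ell|x-y|^\sigma}\quad(|a|\le\ell).\tag{4}$$

Set $w_t(x)=\exp(\lambda|x/\sqrt{\bar t}|^\sigma)$, with $\lambda$ so large that $w_t\ge e^{2\ell|x|^\sigma}$ for $t\le T$. This function is submultiplicative in $x$ and decreasing in $t$. The function $G_t=1/(\bar t\,w_t)$ satisfies $\int G_te^{\ell|x|^\sigma}\lesssim1$.

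**Lemma 1.** *The kernel $H_t$ of $P_t$ satisfies $H_t\le C_n\bar t^{-1}w_t^{-n}$ for every $n$, and $|\partial_tH_t|\lesssim\bar t^{-2}$. For fixed $t$, $H_t^\varepsilon\to H^0_t$ locally uniformly. Moreover,*
$$\|P_t\|_0\le1+Ct^{\sigma/2},\qquad\|P_t\|_{p\to r,0}\lesssim t^{1/r-1/p}\quad(p\le r).\tag{5}$$

*Proof.* On the plane $H_t$ is Gaussian, so consider the lattice. Because $\operatorname{supp}\mu$ generates $\mathcal G$, the symbol $m^1(k)=\sum\mu(y)(1-\cos2\pi k\cdot y)$ vanishes only on the dual lattice and has a nondegenerate Hessian at $0$. Hence $m^\varepsilon\asymp|k|^2$ on $\widehat{\mathcal G}^\varepsilon$. Also $m^\varepsilon\to m^0$ locally uniformly, with all derivatives. Fourier inversion gives $H_t\lesssim1/\bar t$, the derivative bound and the convergence.

For any $\lambda'>0$, the function $W=\exp(\lambda'(1+|x|^2)^{\sigma/2})$ satisfies $|\nabla^2W(x+z)|\lesssim W(x)e^{\lambda'|z|^\sigma}$. Taylor's formula and the symmetry of $\mu$ give $L^\varepsilon W\le CW$ for all $\varepsilon\in(0,1]$. So $P_tW\le e^{Ct}W$.

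Diffusive rescaling turns $(\varepsilon,t)$ into $(\varepsilon/\sqrt{\bar t},\,t/\bar t)\in(0,1]^2$. Therefore $\int H_tw_t^n\le C_n$. Now $H_t=H_{t/2}*H_{t/2}$ gives
$$w_t^nH_t\le\|w_{t/2}^nH_{t/2}\|_{L^2}^2\le\|H_{t/2}\|_\infty\int w_{t/2}^{2n}H_{t/2}\lesssim1/\bar t.$$
Young's inequality yields (5). For its first bound, use $e^v-1\le ve^v$ with $v=\ell|x|^\sigma$, Cauchy–Schwarz, and $\int|x|^2H_t\lesssim t$. ∎

## 3. Two terms of the Dyson series

On the lattice, bounding a supremum by a sum gives $\mathbb E\sup_x\langle x\rangle^{-\kappa q}|\xi(x)|^q\lesssim\varepsilon^{-2-q}$. Thus
$$\varepsilon^2|\xi(x)|\le K_0\,\varepsilon^\zeta\langle x\rangle^\kappa,\qquad\mathbb EK_0\lesssim1.\tag{6}$$
The mollified noise is a smooth stationary Gaussian field, so it too satisfies $|\xi|\le C_\varepsilon\langle x\rangle^\kappa$ almost surely.

Let $V=b\xi-b^2c$. Define the semigroup $U_t=e^{t(L+V)}$ by its Dyson series
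$$U_t=P_t+\sum_{n\ge1}\int_{s_0+\dots+s_n=t}P_{s_0}VP_{s_1}\cdots VP_{s_n}\,ds.$$
Let each factor $V$ use up weight $\tau/n$. By (4), the $\|\cdot\|_\tau$-norm of the $n$-th term is at most
$$(C_\varepsilon t)^n(n/\tau)^{n\theta}/n!.\tag{7}$$
Since $\theta<1$, the series converges for every $\tau>0$.

Put
$$A_t=b\int_{s_0+s_1=t}P_{s_0}\xi P_{s_1}\,ds,\qquad B_t=b^2\int_{s_0+s_1+s_2=t}P_{s_0}\xi P_{s_1}\xi P_{s_2}\,ds-b^2ctP_t.$$
Both have symmetric kernels. Splitting the time integrals gives Chen's relations
$$A_{s+t}=P_sA_t+A_sP_t,\qquad B_{s+t}=P_sB_t+A_sA_t+B_sP_t.\tag{8}$$

### 3.1. Linear and quadratic forms in the noise

Let
$$I_1(f)=\int f\xi,\qquad I_2(f)=\iint f(z,z')\big(\xi(z)\xi(z')-\mathbb E\,\xi(z)\xi(z')\big).$$
Whittle's inequality [W] says the following. If $q\ge4$ and the $Y_i$ are independent and centred with $\|Y_i\|_q\le1$, then
$$\Big\|\sum a_iY_i\Big\|_q\le C_q\|a\|_{\ell^2},\qquad\Big\|\sum a_{ij}(Y_iY_j-\mathbb EY_iY_j)\Big\|_{q/2}\le C_q\|a\|_{\ell^2}.$$
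Apply it to the lattice variables, or to the coordinates of white noise in an orthonormal basis. Cell averaging and mollification contract $L^2$, so in both models
$$\|I_n(f)\|_{L^{q/n}(\Omega)}\lesssim\|f\|_{L^2(\mathbb R^{2n})},\qquad n=1,2.\tag{9}$$

We now construct the coupling. Take a countable dense family $(f_i)$ in $L^2(\mathbb R^2)$ of bounded, compactly supported functions, including the indicators of all lattice cells. By Lyapunov's central limit theorem, $(\int f_i\xi^\varepsilon)_i$ converges in law in $\mathbb R^{\mathbb N}$ to the corresponding white noise family. By Skorokhod's theorem we may assume that it converges almost surely. Build the mollified model from the limiting white noise.

In both models we then have
$$f^\varepsilon\to f\text{ in }L^2\quad\Longrightarrow\quad I_n^\varepsilon(f^\varepsilon)\to I_n^0(f)\text{ in }L^2(\Omega),\tag{10}$$
where $I_n^0$ is the Wiener–Itô integral. For the fixed functions $f_i$ and $f_i\otimes f_j$, this follows from convergence in probability and the uniform integrability given by (9). Linearity, density and (9) give the general case.

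### 3.2. The kernels

**Lemma 2.** *We have*
$$\|A_t(x,y)\|_{L^q(\Omega)}\lesssim t^{1/2}G_t(x-y),\qquad\|B_t(x,y)\|_{L^{q/2}(\Omega)}\lesssim t\log(2T/t)\,G_t(x-y).$$
*For fixed $t,x,y$, both kernels converge in $L^2(\Omega)$, with the same limits in the two models.*

*Proof.* *The centred parts.* For $n=1$ and $n=2$ respectively, $A_t(x,y)$ and $B_t(x,y)-\mathbb EB_t(x,y)$ equal $b^nI_n(\int\Pi_s\,ds)$. Here
$$\Pi_s(z_1,\dots,z_n)=\prod_{i=0}^nH_{s_i}(z_i-z_{i+1}),\qquad z_0=x,\quad z_{n+1}=y.$$
Use $w_t(x-y)\le\prod_i w_{s_i}(z_i-z_{i+1})$. Bound the factor $w_{s_i}H_{s_i}$ with the largest time by $C/\bar t$. The $L^2$ norm of the remaining product factorises, and $\|w_sH_s\|_{L^2}\lesssim s^{-1/2}$. Hence
$$\|\Pi_s\|_{L^2}\lesssim G_t(x-y)\,t^{1/2}(s_0\cdots s_n)^{-1/2}.$$
The integral of this bound over the simplex is $Ct^{n/2}G_t(x-y)$, so (9) gives the estimates. By Lemma 1 and dominated convergence, $\int\Pi_s\,ds$ converges in $L^2$. So (10) gives the convergence.

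*The mean.* It depends only on $x-y$, so take $y=0$. Let $\Gamma$ be the covariance measure of the noise. This is a probability measure. It is the Dirac mass on the lattice, and it tends to the Dirac mass in the mollified model. Since $c=\int\hat\Gamma\chi/m$,
$$\mathbb EB_t(x,0)=b^2\int_0^t\!\!\int \Lambda_s(z)\,\Gamma(dz)\,ds-b^2tH_t(x)\int\hat\Gamma\,\frac{\chi-1+e^{-tm}}m\,dk,$$
where
$$\Lambda_s(z)=H_s(z)\big[(t-s)H_{t-s}(x-z)-tH_t(x)\big].$$
The $k$-integral is $O(\log(2T/t))$, and it converges by dominated convergence. For $z\in\operatorname{supp}\Gamma$ we claim that
$$|\Lambda_s(z)|\lesssim\frac{t}{s\bar t}\min\big(w_t(x)^{-2},(s/t)^{1/2}\big)\le s^{-1}(s/t)^{1/4}\,t\,G_t(x).$$
The first bound in the minimum follows from Lemma 1 and submultiplicativity. It implies the second when $s>t/2$. For $s\le t/2$, use $|\partial_r(rH_r)|\lesssim1/\bar t$ on $[t/2,t]$. On the lattice $z=0$, so this suffices. On the plane, also use $|\nabla H_t|\lesssim t^{-3/2}$ and $|z|H_s(z)\lesssim s^{-1/2}$.

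Integrating in $s$ gives the estimate, and dominated convergence gives the common limit. ∎

### 3.3. Operator bounds

Write $\omega(t,\tau)=t^{\zeta/2}\tau^{-\theta}$.

**Lemma 3.** *There are random variables $K\ge1$ with $\mathbb EK\lesssim1$ such that, for all $t$ and all $\tau>0$,*
$$\|A_t\|_\tau\lesssim K\,\omega(t,\tau),\qquad\|B_t\|_\tau\lesssim K^2\,\omega(t,\tau)^2.$$

*Proof.* Let $Y_h$ be the $L^q(dx)$ norm of $\langle x\rangle^{-\kappa}\int|A_h(x,y)|e^{\ell|x-y|^\sigma}dy$. Define $Z_h$ in the same way, with $B_h,2\kappa,q/2$ in place of $A_h,\kappa,q$. By (4),
$$\|A_h\|_{\infty\to q,\tau}\lesssim\tau^{-\theta}Y_h,\qquad\|B_h\|_{\infty\to q/2,\tau}\lesssim\tau^{-2\theta}Z_h.$$
Since $\kappa q>2$, Lemma 2 and Minkowski's inequality give $\mathbb EY_h\lesssim h^{1/2}$ and $\mathbb EZ_h\lesssim h\log(2T/h)$. By (3),
$$K=1+\sum_{h=T,\,T/2,\,T/4,\dots}\big(h^{-\zeta/2-1/q}Y_h+h^{-\zeta-2/q}Z_h\big)$$
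has bounded expectation.

For fixed $\varepsilon$ and $\tau$, $\|A_h\|_\tau+\|B_h\|_\tau\to0$ as $h\to0$. So iterating (8) gives
$$A_t=\sum_{h=t/2,\,t/4,\dots}P_hA_hP_{t-2h},\qquad B_t=\sum_{h=t/2,\,t/4,\dots}(P_hB_h+A_h^2)P_{t-2h}.$$
By (5), the left factor $P_h$ maps $L^q$ to $L^\infty$ at cost $h^{-1/q}$, and $L^{q/2}$ to $L^\infty$ at cost $h^{-2/q}$. For $t=T2^{-n}$ this proves both bounds in $\|\cdot\|_{\infty\to\infty,\tau}$, first for $A$ and then for $B$. By symmetry they hold in $\|\cdot\|_\tau$.

A general $t$ is a sum of distinct dyadic times $h_i$. By (8), $A_t$ is a sum of terms $PA_{h_i}P$, and $B_t$ is a sum of terms $PB_{h_i}P$ and $PA_{h_i}PA_{h_j}P$, where each $P$ is a heat operator. Summing geometric series finishes the proof. ∎

On the lattice, add $K_0$ to $K$. **From now on, constants may depend on an integer upper bound for $K$.** Since $K$ is tight, this does not affect statements about tightness or convergence in probability.

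## 4. Squaring the semigroup

Put $\Xi_t=P_t+A_t+B_t$ and $R_t=U_t-\Xi_t$.

**Proposition 4.** *For each fixed $\eta\in(0,1]$ and all $0<h\le t\le T$,*
$$\|U_h\|_{\eta t}\lesssim1,\quad\|A_h\|_{\eta t}\lesssim(h/t)^{\zeta/2},\quad\|B_h\|_{\eta t}\lesssim(h/t)^{\zeta},\quad\|R_h\|_{\eta t}\lesssim(h/t)^{3\zeta/2}.$$

*Proof.* We find $C_*\ge1$ and $\omega_0\in(0,1]$, independent of $\varepsilon$, such that
$$\|R_t\|_\tau\le C_*\,\omega(t,\tau)^3\qquad\text{whenever }0<\tau\le2\ell\text{ and }\omega(t,\tau)\le\omega_0.\tag{11}$$

*Very small times.* The terms of order zero and one in the Dyson series cancel in $R_t$. If $t\le1$ and $\omega(t,\tau)\le1$, then (7) gives
$$\|R_t\|_\tau\le C_\varepsilon t^2\tau^{-2\theta}=C_\varepsilon t^{2-3\zeta/2}\tau^\theta\,\omega(t,\tau)^3.$$
So (11) holds for all $t$ below some $t_\varepsilon>0$.

*From $t$ to $2t$.* By $U_{2t}=U_t^2$ and (8),
$$R_{2t}=(A_tB_t+B_tA_t+B_t^2)+(\Xi_tR_t+R_t\Xi_t)+R_t^2.$$
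Suppose $\omega:=\omega(2t,\tau)\le\omega_0$. Since $2\theta<\zeta$, we have $\omega(t,\tau/2)\le\omega$. So (11) is available at time $t$ for every loss of weight between $\tau/2$ and $\tau$. Since $\zeta>2/3$, we can fix $\eta_0\in(0,1/2)$ with
$$\vartheta:=2^{1-3\zeta/2}(1-\eta_0)^{-3\theta}<1.$$
In the middle bracket, give weight $\eta_0\tau$ to $\Xi_t$ and $(1-\eta_0)\tau$ to $R_t$. In the other products, split $\tau$ equally.

The constraint $\omega\le\omega_0$ forces $t^{\zeta/2}\le(2\ell)^\theta\omega_0$. So (5) and Lemma 3 give $\|\Xi_t\|_{\eta_0\tau}\le1+o(1)$ as $\omega_0\to0$. Therefore
$$\|R_{2t}\|_\tau\le\big(C_1+(1+o(1))\vartheta C_*+C_*^2\omega_0^3\big)\,\omega^3,$$
where $C_1$ comes from Lemma 3. Choose $C_*=1+2C_1/(1-\vartheta)$, and then choose $\omega_0$ small. The bracket is then at most $C_*$. This proves (11) by induction.

*Conclusion.* The quantity $\omega(s,\eta s)=\eta^{-\theta}s^{\zeta/2-\theta}$ is at most $\omega_0$ for $s\le T/n$, with $n$ independent of $\varepsilon$. Hence $\|U_h\|_{\eta t}\le\|U_{h/n}\|_{\eta h/n}^n\lesssim1$.

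Since $\omega(h,\eta t)\lesssim(h/t)^{\zeta/2}$, Lemma 3 gives the bounds on $A$ and $B$. The bound on $R$ follows from (11) if $\omega(h,\eta t)\le\omega_0$. Otherwise it follows from $\|R_h\|_{\eta t}\lesssim1$. ∎

From now on, $\nu\in[0,1/8]$ is an exponent for which the bound in (A4) holds. By Fatou's lemma, $\|P_h^0u_0\|_{p,\ell}\lesssim h^{-\nu}$. In the mollified model, $U_tu_0$ denotes the mild solution
$$P_tu_0+\int_0^tU_{t-s}VP_su_0\,ds=\lim_{h\to0}U_{t-h}P_hu_0.$$

**Corollary 5.** *For each fixed $\eta\in(0,1]$, and for $h=t2^{-n}$,*
$$\|U_t\|_{p\to\infty,\eta t}\lesssim1/\bar t,\tag{12}$$
$$\|U_tu_0-U_{t-h}P_hu_0\|_{p,\ell-\eta t}\lesssim h^{-\nu}(h/t)^{\zeta/2},\qquad\|U_tu_0\|_{p,\ell-\eta t}\lesssim t^{-\nu}.\tag{13}$$

*Proof.* Telescoping over $s=t/2,t/4,\dots$ gives
$$U_t-P_t=\sum_sP_s(U_s-P_s)U_{t-2s}=\sum_sU_{t-2s}(U_s-P_s)P_s.$$
By Proposition 4, the middle factor costs $(s/t)^{\zeta/2}$.

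The first sum and (5) give $\|U_t\|_{p\to r,\eta t}\lesssim t^{1/r-1/p}$ for any exponents with $0\le1/p-1/r\le1/3$, because $1/3<\zeta/2$. Applying this to the three factors of $U_t=U_{t/3}^3$ bounds the left side of (12) by $Ct^{-1/p}\lesssim1/t$. On the lattice we also have $\|f\|_{\infty,a}\lesssim\varepsilon^{-2}\|f\|_{p,a}$. This proves (12).

The terms $s<h$ of the second sum add up to $U_t-U_{t-h}P_h$. With (A4), this gives the first bound in (13). Taking $h=t$ gives the second. ∎

## 5. Proof of (a) and (b)

### 5.1. The linear solutions converge

Let $U,U'$ belong to any two of our models, lattice or mollified, with parameters $\varepsilon,\varepsilon'$. Regard both as integral operators on $\mathbb R^2$. This changes lattice operator norms by at most a constant factor. For $h=t/n$,
$$U_t-U_t'=\sum_{i=0}^{n-1}U_{ih}(U_h-U_h')U'_{(n-1-i)h}.$$
Proposition 4 therefore gives
$$\|U_t-U'_t\|_{2\to2,t/2}\lesssim n\,\|\Xi_h-\Xi_h'\|_{2\to2,t/6}+n^{1-3\zeta/2}.\tag{14}$$
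The Hilbert–Schmidt bound and (4) give
$$\mathbb E\|\Xi_h-\Xi'_h\|^2_{2\to2,\tau}\le\iint e^{-2\tau\langle x\rangle^\sigma+2\ell|x-y|^\sigma}\,\mathbb E|\Xi_h(x,y)-\Xi'_h(x,y)|^2\,dx\,dy.$$
For fixed $h$ and $\tau>0$, this tends to $0$ as $\varepsilon,\varepsilon'\to0$, by Lemmas 1 and 2 and dominated convergence. Letting $n\to\infty$ afterwards shows that the left side of (14) tends to $0$ in probability.

For fixed $h$, the functions $P_h^\varepsilon u_0^\varepsilon$ converge pointwise and are bounded in $\|\cdot\|_{\infty,\ell}$. So they converge in $\|\cdot\|_{2,3\ell/4}$. Hence $U_{t-h}P_hu_0$ is Cauchy in probability in $\|\cdot\|_{2,\ell/4}$, and thus in $L^1$. By (13), so is $U_tu_0$.

The linear lattice solutions and the mollified solutions therefore converge in $L^1$, in probability, to the same limit. By definition this limit is $u(t)$.

### 5.2. The nonlinearity vanishes

On the lattice, (1) reads $\partial_tv=(L+V)v+N(v)$, where
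$$N(v)=\big(\varepsilon^{-2}F(\varepsilon^2v)-bv\big)(\xi-bc).$$
By (A2) and (6),
$$|N(v)-N(v')|\lesssim\varepsilon^\zeta\langle x\rangle^\kappa(|v|+|v'|)\,|v-v'|.$$
For functions on $[0,T']\times\mathcal G^\varepsilon$ that are continuous in time at each site, put
$$\|v\|_*=\sup_{t\le T'}\big(\|v(t)\|_{p,3\ell/4}+\bar t\,\|v(t)\|_{\infty,3\ell/4}\big).$$
Two factors of weight $3\ell/4$ absorb $\langle x\rangle^\kappa$ and leave weight $\ell$. So
$$\|N(v(s))-N(v'(s))\|_{p,\ell}\lesssim\varepsilon^\zeta\,\bar s^{-1}(\|v\|_*+\|v'\|_*)\|v-v'\|_*.\tag{15}$$

Let $\Phi(v)(t)=U_tu_0^\varepsilon+\int_0^tU_{t-s}N(v(s))\,ds$. By Proposition 4, (12), and (A4) with $h=0$ and $\nu=1/8$, we have $\|\Phi(0)\|_*\le C_2\varepsilon^{-1/4}$. Also,
$$\int_0^t\Big(1+\frac{\bar t}{\overline{t-s}}\Big)\frac{ds}{\bar s}\le3\log(1+t/\varepsilon^2).$$
On the ball of radius $2C_2\varepsilon^{-1/4}$, the map $\Phi$ thus has Lipschitz constant at most
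$$C_3\,\varepsilon^{\zeta-1/4}\log(1+T'/\varepsilon^2).$$
Let $T^\varepsilon$ be the largest $T'\le T$ for which this is at most $1/2$. Since $K$ is tight, $\mathbb P(T^\varepsilon=T)\to1$. On $[0,T^\varepsilon]$, $\Phi$ is a contraction of the ball. Its fixed point $u^\varepsilon$ is a bounded solution of (1).

By (15),
$$\|N(u^\varepsilon(s))\|_{p,\ell}\lesssim\varepsilon^{\zeta-1/2}/\bar s,\qquad\|u^\varepsilon(t)-U_tu_0^\varepsilon\|_{p,\ell-\eta t}\lesssim\varepsilon^{\zeta-1/2}\log(2/\varepsilon)\to0.\tag{16}$$
Together with Section 5.1, this proves (b).

The difference $d$ of two bounded solutions solves $\partial_td=Ld+V'd$ with $d(0)=0$ and $|V'(t,x)|\le C_\varepsilon\langle x\rangle^\kappa$. Iterate Duhamel's formula $n$ times. This bounds $\|d(t)\|_{\infty,-\ell}$ by $\sup|d|$ times the quantity (7) with $\tau=\ell$, which tends to $0$. This proves uniqueness and completes (a). ∎

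## 6. Proof of (c)

We now read off regularity from Proposition 4. In Sections 6.1–6.3 we work on the lattice and write $u$ for $u^\varepsilon$.

### 6.1. Three facts about frequencies

Let $\|\cdot\|$ be an $L^p$ norm with weight $e^{a\langle x\rangle^\sigma}$, $|a|\le\ell$, or with weight $\langle x\rangle^{-\kappa}$. Put $D_yf=(f(\cdot+\varepsilon y)-f)/\varepsilon$ and $C_y=|y|e^{\ell|y|^\sigma}$. Spectra are subsets of the torus $\widehat{\mathcal G}^\varepsilon$.

**(F1)** *The operators $S_j$, $\Delta_j$ and $\mathcal E$ are uniformly bounded.*

For $0\le j\le J$, the kernel of $S_j$ is $4^j\check\varphi_{-1}(2^j\cdot)$. Apply Schur's test to this kernel and to that of $\mathcal E$.

**(F2)** *If the spectrum of $f$ lies within $O(2^j)$ of $0$, then $\|D_yf\|\lesssim C_y2^j\|f\|$ and $\|Lf\|\lesssim4^j\|f\|$. The weighted supremum of $f$ is $\lesssim4^{j/p}\|f\|$.*

These Bernstein inequalities are immediate if $2^j\asymp1/\varepsilon$. Otherwise write $f=S_{j+C}f$, and apply Taylor's formula to the kernel and Young's inequality.

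**(F3)** *If the spectrum of $f$ is at distance $\gtrsim2^j$ from $0$, or if $j=O(1)$, then $\|P_hf\|\lesssim(1+4^jh)^{-2}\|f\|$.*

We may assume that $4^jh$ is large, so that $\bar h\asymp h$. Write $f=(1-S_{j-C})f$. The kernel of $(1-S_{j-C})P_h$ is $\lesssim h^{-1}e^{-4^jh/C'}$ by Fourier inversion. It is also $\lesssim h^{-1}w_h^{-2}$, by Lemma 1 and the decay of $\check\varphi_{-1}$. The geometric mean of these bounds is $\lesssim e^{-4^jh/(2C')}G_h$, which proves (F3).

**The data of [MP].** They assume that $\sup_{\varepsilon,j}\|\Delta_ju_0^\varepsilon\|_{p,\ell}<\infty$ and that $\mathcal Eu_0^\varepsilon\to u_0$ against a class of test functions containing the translates of $\check\varphi_j$. By (F3),
$$\|P_hu_0^\varepsilon\|_{p,\ell}\lesssim\sum_{j\le J}(1+4^jh)^{-2}\lesssim1+|\log\bar h|.$$
For fixed $j$ and small $\varepsilon$, $\Delta_ju_0^\varepsilon$ is the restriction of $\Delta_j\mathcal Eu_0^\varepsilon$ to the lattice. The latter functions are bounded and band-limited, so they converge locally uniformly to $\Delta_ju_0$. Lemma 1 then gives $P_h^\varepsilon\Delta_ju_0^\varepsilon\to P_h^0\Delta_ju_0$ pointwise. By (5) and (F3), the sum over $j$ converges uniformly. So (A4) holds.

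### 6.2. A criterion for regularity

Write $f=O_t(r)$ if $\|f\|_{p,\ell-\eta t}\le C_\eta t^{-\nu}r$ for every $\eta\in(0,1]$.

**Lemma 6.** *Let $0<\beta<1$. Suppose that, for all $t$ and all $h\le t/2$,*
$$f(t)=O_t(1),\qquad f(t)-P_hf(t-h)=O_t((h/t)^\beta).$$
*Then $\Delta_jf(t)=O_t((4^jt)^{-\beta})$ and $f(t)-f(t-h)=O_t((h/t)^\beta)$. Consequently $\|f\|_{\mathscr L_\sigma^{\beta+\nu,2\beta}}\lesssim1$, even with weight $\ell-t/2$ in place of $\ell-t$.*

*Proof.* Apply $\Delta_j$ and (F3) to
$$f(t)=P_{t/2}f(t/2)+\sum_{h=t/4,\,t/8,\dots}P_h\big[f(t-h)-P_hf(t-2h)\big].$$
This gives the first claim, since $\sum_h(1+4^jh)^{-2}(h/t)^\beta\lesssim(4^jt)^{-\beta}$. By (F2),
$$(P_h-1)f(t-h)=O_t\Big(\sum_j\min(1,4^jh)(4^jt)^{-\beta}\Big)=O_t((h/t)^\beta),$$
which gives the second. To bound $t^{\beta+\nu}f(t)-s^{\beta+\nu}f(s)$, use the second claim and $f(t)=O_t(1)$ if $s>t/2$. If $s\le t/2$, bound the two terms separately. ∎

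By (13) and (16), $u(t)=O_t(1)$ and $u(t)=U_hu(t-h)+O_t(h/t)$ for $h\le t/2$. Proposition 4 then gives
$$u(t)-P_hu(t-h)=O_t((h/t)^{\zeta/2}),\qquad u(t)-(P_h+A_h)u(t-h)=O_t((h/t)^\zeta).\tag{17}$$
So Lemma 6 applies to $u$ for every $\beta\le\zeta/2$.

### 6.3. The remainder

We show that Lemma 6 applies to $u^\sharp$ for every $\beta\le\zeta$. Put $X_j=\Delta_jX$, $\xi_j=\Delta_j\xi$ and $\delta_j=(4^jt)^{-\zeta/2}$.

*The noise.* Plancherel's identity and (9) give $\|X_j(x)\|_{L^q(\Omega)}+4^{-j}\|\xi_j(x)\|_{L^q(\Omega)}\lesssim2^{-j}$. Take the $L^q(dx)$ norm with weight $\langle x\rangle^{-\kappa}$, apply (F2), and sum over $j$ using $\zeta<1-2/q$. After enlarging $K$, still with $\mathbb EK\lesssim1$, we get
$$|X_j(x)|+4^{-j}|\xi_j(x)|\le K2^{-j\zeta}\langle x\rangle^\kappa.$$
In the notation $O_t$, multiplication by $\langle x\rangle^\kappa$ costs $t^{-\theta}\lesssim t^{-\zeta/2}$. So multiplication by $X_j$ costs $\delta_j$, by $D_yX_j$ costs $C_y2^j\delta_j$, and by $\xi_j$ or $LX_j$ costs $4^j\delta_j$.

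*The coefficients.* For $s\in[t/2,t]$ we have $g_j(s)=O_t(1)$ and
$$g_j-S_{j-1}u=O_t(\delta_j),\qquad D_yg_j=O_t(C_y2^j\delta_j),\qquad\partial_sg_j,\ Lg_j=O_t(4^j\delta_j).\tag{18}$$
If $4^jt$ is large, only times $r\in[s/2,s]$ with $s-r\lesssim4^{-j}$ enter $g_j(s)$. The bounds on $g_j-S_{j-1}u$ and $\partial_sg_j$ follow from $u(s)-u(r)=O_t(\delta_j)$, $\int\phi=1$ and $\int\phi'=0$. The other two follow by summing (F2) over the blocks $\Delta_iu=O_t(\delta_i)$, $i<j$. If instead $4^jt\lesssim1$, then $\delta_j\gtrsim1$, and all the bounds follow from (F2) and $\int_0^tr^{-\nu}dr\lesssim t^{1-\nu}$.

Since $g_j(t)=0$ unless $4^jt\gtrsim1$, we obtain $u^\sharp(t)=O_t(1)$.

*The cancellation.* We use the product rule
$$L(fg)=fLg+gLf+\sum_y\mu(y)D_yf\,D_yg.$$
We have $-LX_j=\xi_j$ unless $j=O(1)$, in which case $\delta_j\gtrsim1$. So (18) gives
$$(\partial_s-L)(g_jX_j)=g_j\xi_j+O_t(4^j\delta_j^2).$$
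Fix $h\le t/2$, and put $f(s)=P_{s-t+h}u(t-h)$ for $s\in[t-h,t]$. Then $A_hu(t-h)=b\int_{t-h}^tP_{t-s}(\xi f(s))\,ds$. Duhamel's formula and (17) give
$$u^\sharp(t)-P_hu^\sharp(t-h)=O_t((h/t)^\zeta)-b\sum_j\int_{t-h}^tP_{t-s}(e_j-e_j')\,ds,\tag{19}$$
where
$$e_j=(\partial_s-L)(g_jX_j)-\xi_jS_{j-1}f,\qquad e'_j=\xi_j(1-S_{j-1})f.$$

By (17), $f(s)-u(s)=O_t((h/t)^{\zeta/2})$. Hence
$$e_j=O_t\big(4^j\delta_j(\delta_j+(h/t)^{\zeta/2})\big).$$
The symbols of $S_{j-1}$ and $\Delta_j$ have symmetric supports at distance $\gtrsim2^j$ from each other. So the spectrum of $e_j$ is at distance $\gtrsim2^j$ from $0$, and (F3) applies to $P_{t-s}e_j$.

Applying (F3) to $(1-S_{j-1})u(t-h)=O_t(\delta_j)$ gives
$$e_j'=O_t\big(4^j\delta_j^2(1+4^j(s-t+h))^{-2}\big).$$
Since $\zeta<1$, the sum in (19) is therefore
$$O_t\Big(\sum_j\min(1,4^jh)\,\delta_j\big(\delta_j+(h/t)^{\zeta/2}\big)\Big)=O_t((h/t)^\zeta).$$
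So Lemma 6 applies to $u^\sharp$. Taking $\beta=\alpha/2$ for $u$ and $\beta=\alpha$ for $u^\sharp$ proves the uniform bounds in (c).

### 6.4. Convergence

The support properties of $\psi$ give $\Delta_j\mathcal E\Delta_i=0$ unless $|i-j|\lesssim1$. By (F1), $\mathcal E$ is thus uniformly bounded between the lattice and continuum $\mathscr L$ spaces.

Choose $\alpha''\in(\alpha',\alpha)$ close to $\alpha$, and put $\nu=(\alpha-\alpha'')/2$. Apply Lemma 6 with $\beta=\alpha''/2$ to $u^\varepsilon$, and with $\beta=(\alpha+\alpha'')/2$ to $u^{\varepsilon,\sharp}$. This bounds $(\mathcal Eu^\varepsilon,\mathcal Eu^{\varepsilon,\sharp})$ in $\mathscr L^{\alpha/2,\alpha''}\times\mathscr L^{\alpha,\alpha+\alpha''}$ with the fixed weight $e^{\ell\langle x\rangle^\sigma/2}$.

Such bounded sets are relatively compact in the space of (c). Indeed, $e^{\ell\langle x\rangle^{\sigma'}-\ell\langle x\rangle^\sigma/2}\to0$ at infinity. The Kolmogorov–Riesz and Arzelà–Ascoli theorems therefore make the time-weighted functions relatively compact in $C([0,T],L^p)$ with weight $e^{\ell\langle x\rangle^{\sigma'}}$. Interpolation upgrades this to every regularity below the one bounded. So the laws are tight.

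It remains to show convergence in probability at fixed $t$, after testing against $\Psi$ with $\hat\Psi\in C_c^\infty$. For small $\varepsilon$ we have $\int_{\mathbb R^2}\Psi\,\mathcal Ef=\int_{\mathcal G^\varepsilon}\Psi f$. So (b) handles the first component.

For the second component, only boundedly many terms $g_jX_j$ contribute, by their spectral supports. Fix $j$. By (b), and the integrable bound $\|u^\varepsilon(r)\|_{L^1}\lesssim r^{-\nu}$, the function $g_j(t)$ converges uniformly in $x$, in probability, to its continuum counterpart. By (9) and (10), $X_j(x)$ converges in $L^2(\Omega)$, boundedly in $x$. This proves (c). ∎

### 6.5. The paracontrolled formulation of the limit

In [MP, Corollary 5.12], the right side of (2) is written as a renormalised product. By construction, that product is continuous in $(u,u^\sharp)$, in the topology of (c) with $\alpha'$ close to $\alpha$, jointly with the renormalised noise. For mollified noise it reduces to the ordinary product $u(\xi-bc)$.

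Sections 6.1–6.4 apply unchanged to the mollified model, with $J=\infty$, $D_y=y\cdot\nabla$, $N=0$ and $\mathcal E=\mathrm{Id}$. So the mollified solutions converge to $(u,u^\sharp)$ in that same topology, and $u$ is also the paracontrolled solution. This remark only matches the two definitions. Nothing above depends on it.

## 7. The moment threshold is optimal

**Proposition 7.** *Let $2\le q<2+4/\sigma$ and $F(v)=v$. There are data satisfying (A4), and i.i.d. potentials satisfying the moment conditions of (A3) with this $q$, such that $\|u^\varepsilon(t)\|_{L^1}\to\infty$ in probability for every $t>0$.*

*Proof.* Choose $q'$ and $r$ with
$$\max(q,2/\sigma)<q'<2+4/\sigma,\qquad q'/2-1<r<2/\sigma.$$
Let $\xi^\varepsilon(x)=\varepsilon^{-1}|\mathcal G|^{-1/2}Y_x$. Here the $Y_x$ are i.i.d. and symmetric, with unit variance and $\mathbb P(Y_x>y)\asymp y^{-q'}$ for large $y$. Take $u_0^\varepsilon=e^{-(\ell+1)\langle x\rangle^\sigma}$.

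Since $q'>2/\sigma$, the bound (7) holds with some $\theta<1$. So the solution exists and is given by the Feynman–Kac formula. In particular it is nonnegative.

The ball $|x|\le\varepsilon^{-r}$ contains of order $\varepsilon^{-2-2r}\gg\varepsilon^{-q'}$ sites. With probability tending to one, one of them satisfies $\xi^\varepsilon(x)-c^\varepsilon\ge(\mu(\mathcal G)+1)\varepsilon^{-2}$. Keeping only the path that stays at this site gives
$$u^\varepsilon(t,x)\ge\exp\big(t\varepsilon^{-2}-C\varepsilon^{-r\sigma}\big).$$
Since $r\sigma<2$, the claim follows. ∎

This example uses the full class of initial data. We make no claim about the endpoint $q=2+4/\sigma$, or about the best threshold for the Dirac mass alone.
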